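\documentclass[12pt]{article}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Statement}{Statement}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\def\RS{\mathfrak R}
\def\TRS{\widetilde{\mathfrak R}}
\def\CC{\mathbb C}
\def\hC{\widehat{\mathbb C}}
\def\zz{\mathbf z}
\def\xx{\mathbf x}
\def\yy{\mathbf y}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\pp{\mathbf p}
\def\tz{\widetilde{\mathbf z}}
\def\tu{\widetilde u}
\def\tN{\widetilde N}
\def\tpi{\widetilde\pi}
\def\io{\pmb\infty^{(0)}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\cE{\mathcal E}
\def\ddc{\operatorname{dd^c}}
\def\mcap{\operatorname{cap}}
\def\dist{\operatorname{dist}}
\def\res{\operatorname{res}}

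\begin{document}

\title{\bf The polynomial Hermite--Pad\'e $m$-system without the connectedness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Komlov found the weak asymptotics of the $k$th polynomials of the Hermite--Pad\'e $m$-system for functions meromorphic on an $(m+1)$-sheeted compact Riemann surface, assuming that an auxiliary surface $\TRS_{[k]}$ is connected. We find the asymptotics with no such assumption. They depend on one parameter for each component of $\TRS_{[k]}$, and Komlov's formulae correspond to equal parameters. We show that certain determinants of type~II Hermite--Pad\'e polynomials always have equal parameters. They solve the $m$-system with degrees raised by a constant, and they reconstruct every algebraic function of degree $m+1$ on the first $m$ sheets of the Nuttall partition. The increase in degree cannot be avoided: for some algebraic function of degree~$4$, every choice of solutions of the original system converges to a wrong value along a subsequence. For the original system we also replace connectedness by a weaker condition on the monodromy group, under which suitable solutions obey Komlov's formulae. For $k=2$ this condition is primitivity.
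\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
\label{s1}

Let $\RS$ be a connected compact Riemann surface, let $\pi\colon\RS\to\hC$ be a branched covering with $m+1\ge2$ sheets, and let $\Sigma$ be its set of critical values. Fix a non-critical point $\io\in\pi^{-1}(\infty)$. Let $f_0=1,f_1,\dots,f_m$ be meromorphic functions on $\RS$ that are linearly independent over $\CC(z)$ and finite at $\io$. We write $\vec f=(f_0,\dots,f_m)$, and $\vec f_\infty(z)$ for the germ of this vector at $\io$.

Fix $k\in\{1,\dots,m\}$. An \emph{index set} is a $k$-element subset of $\{0,\dots,m\}$. A tuple of polynomials $P_J$ labelled by the index sets is regarded as a polynomial $P$ with values in $\bigwedge^k\CC^{m+1}$. For integers $n\ge1$ and $d\ge0$, let $\cP_k(n,d)$ be the space of all $P$ such that
\begin{equation}
\label{def}
\deg P_J\le(m+1-k)n+d,\qquad \vec f_\infty(z)\wedge P(z)=O(z^{-kn-1}),\quad z\to\infty.
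\end{equation}
We call its non-zero elements \emph{solutions of order $n$ with slack $d$}. The solutions with $d=0$ are the \emph{$k$th polynomials of the Hermite--Pad\'e $m$-system} introduced by Komlov~\cite{Ko}. For $k=1$ they are the Hermite--Pad\'e polynomials of type~II, and for $k=m$ they include, up to signs, those of type~I. For $k>1$ they are never unique, even up to a factor.

The asymptotic theory of such polynomials is based on Nuttall's partition of $\RS$ into sheets~\cite{Nut}. Type~II was treated in~\cite{Nut} under a genericity assumption, and type~I in~\cite{KPSC} (see also~\cite{KP}). For a class of four-sheeted surfaces, Suetin~\cite{Su} proposed recovering the sum of the values of a function on two sheets from $2\times2$ determinants of type~I polynomials with neighbouring multi-indices. He pointed out that such determinants may degenerate. The Nuttall partition for this class was studied in~\cite{IS}.

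The general case was taken up in~\cite{Ko}. Let $\TRS_{[k]}$ be the compact Riemann surface whose points over $z\notin\Sigma$ are the $k$-element subsets of $\pi^{-1}(z)$. Theorems~1 and~2 of~\cite{Ko} give the limit distribution of the zeros and the limits of the ratios of the $k$th polynomials when $\TRS_{[k]}$ is connected. This means that the monodromy group of $\pi$ is transitive on $k$-element subsets. For $2\le k\le m-1$ it excludes, for instance, the functions $R(z)^{1/(m+1)}$ with rational $R$, and all coverings that factor non-trivially through an intermediate surface. Whether the theorems hold without connectedness was left open in~\cite{Ko}, and we know of no later work that decides it.

Here we answer this question. The asymptotics of arbitrary solutions are found for every $\pi$ (Theorems~\ref{t1} and~\ref{t2}). In general they differ from those of~\cite{Ko}, and when $d=0$ it may be impossible to restore the latter by any choice of solutions (Theorem~\ref{t5}). With bounded slack such a choice always exists and is explicit (Theorem~\ref{t3}). Without slack it exists under a condition weaker than connectedness (Theorem~\ref{t4}).

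The remainder function on $\TRS_{[k]}$, its estimate by Green functions and the use of the argument principle are taken from~\cite{Ko} and~\cite{KPSC}, and go back to Nuttall. We reprove what we need of them. Determinants of Hermite--Pad\'e polynomials with neighbouring indices are classical~\cite{Ma}. What makes them non-degenerate here is that the orders are spaced apart.

The results are stated in \S\,\ref{s2} and applied to the reconstruction of algebraic functions in \S\,\ref{s3}. In \S\,\ref{s4} we describe the remainder function and the space of solutions. Theorems~\ref{t1}--\ref{t3} are proved in \S\,\ref{s5}. In \S\,\ref{s6} we return to the connectedness condition and prove Theorems~\ref{t4} and~\ref{t5}.

\section{Statements of the main results}
\label{s2}

Let $u$ be the harmonic function on $\RS\setminus\pi^{-1}(\infty)$ with $u=-m\log|z|+O(1)$ at $\io$ and $u=\log|z|+O(1)$ at the other points over $\infty$. Its values over $z$, counted with multiplicities, are denoted by $u_0(z)\le\dots\le u_m(z)$. Their sum is a bounded harmonic function, and we fix the additive constant in $u$ so that this sum is zero. Put
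\[
F_j=\{z\in\hC:u_j(z)-u_{j-1}(z)=0\},\qquad F=F_1\cup\dots\cup F_m,
\]
where the differences are extended to $\infty$ by continuity. For $z\in\CC\setminus F$ the point $\zz^{(j)}$ of the $j$th Nuttall sheet is the point over $z$ at which $u=u_j(z)$.

Write $\TRS=\TRS_{[k]}$. Let $\tpi\colon\TRS\to\hC$ be the projection, and let $\TRS_\alpha$, $\alpha\in\cA$, be the components of $\TRS$. They correspond to the orbits of the monodromy group on $k$-element subsets. Choose a meromorphic function $w$ on $\RS$ that separates the points of a generic fibre. For $\tz=\{\xx_1,\dots,\xx_k\}$ set
\[
\tu(\tz)=\sum_{i}u(\xx_i),\qquad
M(\tz)=\frac{\vec f(\xx_1)\wedge\dots\wedge\vec f(\xx_k)}{W(\xx_1,\dots,\xx_k)},\qquad
W=\prod_{i<j}\bigl(w(\xx_j)-w(\xx_i)\bigr).
\]
The coordinates $M_J$ of $M$ are meromorphic on $\TRS$. Let $\cA_J$ be the set of those $\alpha$ for which $M_J\not\equiv0$ on $\TRS_\alpha$. We call $\{\zz^{(0)},\dots,\zz^{(k-1)}\}$ the \emph{principal point} over $z$. An index set $J$ is \emph{regular} if $\cA_J$ contains every component that has a principal point. Equivalently, the minor $\det(f_j(\zz^{(l)}))_{j\in J,\,l<k}$ does not vanish identically on any disc.

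For generic $z$ the vectors $M(\tz)$, $\tz\in\tpi^{-1}(z)$, form a basis. So each $P_n\in\cP_k(n,d)$ has a unique expansion
\begin{equation}
\label{exp}
P_n(z)=\sum_{\tz\in\tpi^{-1}(z)}R_n(\tz)M(\tz).
\end{equation}
The \emph{remainder function} $R_n$ is meromorphic on $\TRS$ (see \S\,\ref{s4}). Let $d\sigma$ be the spherical area form of total mass~$1$. The \emph{weight} $\lambda_{n,\alpha}\in[-\infty,\infty)$ is the mean value of $\log|R_n|+n\tu$ over $\TRS_\alpha$ with respect to $\tpi^*d\sigma$.

Let $\Lambda\subset\mathbb N$ be infinite and let $\cB\subset\cA$. A sequence $P_n$, $n\in\Lambda$, has \emph{type $c=(c_\alpha)$ on $\cB$} if $\max_{\beta\in\cB}\lambda_{n,\beta}$ is finite and
\[
\frac1n\Bigl(\lambda_{n,\alpha}-\max_{\beta\in\cB}\lambda_{n,\beta}\Bigr)\to c_\alpha\in[-\infty,0],\qquad\alpha\in\cB.
\]
We put $c_\alpha=-\infty$ for $\alpha\notin\cB$. Every sequence of solutions has a subsequence with a type on $\cA$. The same is true for $\cA_J$, provided that $P_{n;J}\not\equiv0$. A sequence of type $0$ on $\cA$ is called \emph{balanced}.

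Given $c$, consider the numbers
\begin{equation}
\label{list}
c_\alpha-\tu(\tz),\qquad\alpha\in\cA,\quad\tz\in\TRS_\alpha\cap\tpi^{-1}(z),
\end{equation}
counted with multiplicities. Let $V_c(z)$ be the largest of them, and let $\Delta_c(z)$ be the difference between the largest and the second largest. The function $\Delta_c$ is finite on $\CC$ and extends to a continuous map $\hC\to[0,\infty]$. Put $F(c)=\{\Delta_c=0\}$. For $z\notin F(c)$ the maximum is attained at a single point $\tz_c$, which depends holomorphically on $z$. For $c=0$ this is the principal point, and
\[
V_0=-(u_0+\dots+u_{k-1}),\qquad\Delta_0=u_k-u_{k-1},\qquad F(0)=F_k.
\]
Finally, $P^*_{n;J}$ denotes the positive multiple of $P_{n;J}$ with $\int\log|P^*_{n;J}|\,d\sigma=0$, and $\ddc$ is the distributional Laplacian. In the next two theorems $\pi$ is arbitrary and $d$ is fixed.

\begin{theorem}
\label{t1}
Let $P_n\in\cP_k(n,d)$, $n\in\Lambda$, have type $c$ on $\cA_J$. Then the following hold as $n\to\infty$, $n\in\Lambda$.

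$1)$ There is a number $L$ such that, for every neighbourhood of $F(c)$, the polynomial $P_{n;J}$ eventually has at most $L$ zeros outside it.

$2)$ $\frac1n\log|P^*_{n;J}|\to V_c-\int V_c\,d\sigma$ in $L^p(\hC,d\sigma)$ for every $p\in[1,\infty)$.

$3)$ $\frac1n\ddc\log|P_{n;J}|\to\ddc V_c$ in the weak$^*$ topology of $C(\hC)^*$.
\end{theorem}

\begin{theorem}
\label{t2}
Let $P_n\in\cP_k(n,d)$, $n\in\Lambda$, have type $c$ on $\cA$. Let $K\subset\CC\setminus F(c)$ be compact, and suppose that $M_I(\tz_c)$ does not vanish identically near any point of $K$. Then, for every $J$, the ratio $P_{n;J}/P_{n;I}$ converges to $M_J(\tz_c)/M_I(\tz_c)$ in capacity on $K$. More precisely, for every $\delta>0$,
\begin{equation}
\label{rate}
\mcap\Bigl\{z\in K:\Bigl|\frac{P_{n;J}(z)}{P_{n;I}(z)}-\frac{M_J(\tz_c)}{M_I(\tz_c)}\Bigr|^{1/n}e^{\Delta_c(z)}\ge1+\delta\Bigr\}\to0.
\end{equation}
\end{theorem}

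Suppose that the sequence is balanced and $I$ is regular. Its type $c$ on $\cA_I$ satisfies $V_c=V_0$ and $F(c)\subset F_k$. Hence we obtain the following.

\begin{Corollary}
\label{c1}
For a balanced sequence and a regular index set $I$, the conclusions of Theorem~\ref{t1} hold for $P_{n;I}$ with $V_0$ and $F_k$ in place of $V_c$ and $F(c)$. For every $J$, \eqref{rate} holds with $c=0$ on compact subsets of $\CC\setminus F_k$.
\end{Corollary}

These are the conclusions of Theorems~1 and~2 of~\cite{Ko}, and we refer to them as the \emph{standard asymptotics}. If $\TRS$ is connected, then all sequences are balanced and all index sets are regular. In general the regularity of $I$ is necessary, and for large $d$ every type occurs (Statement~\ref{st1}). The next theorem produces balanced sequences for every covering.

\begin{theorem}
\label{t3}
For each $\nu$, let $q_\nu\in\cP_1(\nu,0)$ be any non-zero tuple of type~II Hermite--Pad\'e polynomials. Put
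\begin{equation}
\label{D}
D_n=q_n\wedge q_{n+s}\wedge\dots\wedge q_{n+(k-1)s},\qquad D_{n;J}=\det\bigl(q_{n+is;j}\bigr)_{0\le i<k,\ j\in J}.
\end{equation}

$1)$ There is $s_0$, depending only on $\pi$, $\io$ and $\vec f$, such that for each fixed $s\ge s_0$ the $D_n$ form a balanced sequence of solutions with slack $m(k-1)s$. In particular, they have the standard asymptotics for every regular $I$.

$2)$ If $s=s_n\to\infty$ at any rate, then \eqref{rate} holds for $D_n$ with $c=0$, for every regular $I$, every $J$ and every compact set $K\subset\CC\setminus F$.
\end{theorem}

We now turn to $d=0$. A solution is \emph{decomposable} if its values are decomposable $k$-vectors, that is, if it satisfies the Pl\"ucker relations. Recall that a non-empty family $\cB$ of $k$-element sets is the family of bases of a \emph{matroid} if, for all $L,L'\in\cB$ and $\xx\in L\setminus L'$, there is $\yy\in L'\setminus L$ with $L-\xx+\yy\in\cB$. The matroid is \emph{uniform} if all $k$-element sets are bases.

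\begin{theorem}
\label{t4}
The space $\cP_k(n,0)$ contains a decomposable solution for every $n$. Suppose that the only matroid of rank $k$ on a fibre of $\pi$ that is invariant under the monodromy group is the uniform one. Then all index sets are regular, and every sequence of decomposable solutions with fixed slack has the standard asymptotics.

The assumption holds if $\TRS_{[k]}$ is connected. For $k=2$ and $k=m-1$ it holds whenever the monodromy group is primitive, in particular whenever $m+1$ is prime.
\end{theorem}

The last theorem shows that primitivity cannot be dropped here. It also shows that no construction can achieve zero slack in Theorem~\ref{t3}.

\begin{theorem}
\label{t5}
There exist a four-sheeted surface $\RS$ of genus $4$, a function $f$ on it with $1,f,f^2,f^3$ independent over $\CC(z)$, an infinite set $\Lambda\subset\mathbb N$ and a closed disc $K\subset\CC\setminus F$ with the following property. For \emph{every} choice of solutions $P_n\in\cP_2(n,0)$ for the tuple $[1,f,f^2,f^3]$,
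\[
\frac{P_{n;0,2}}{P_{n;0,1}}\xrightarrow{\mcap}f(\zz^{(0)})+f(\zz^{(2)})\not\equiv f(\zz^{(0)})+f(\zz^{(1)})\quad\text{on }K,\qquad n\in\Lambda.
\]
Moreover, $\frac1n\log|P^*_{n;0,1}|$ does not converge to $V_0-\int V_0\,d\sigma$, although the index set $\{0,1\}$ is regular.
\end{theorem}

\section{Reconstruction of the values of an arbitrary algebraic function from its germ}
\label{s3}

Let $f$ be an algebraic function of degree $m+1$ with Riemann surface $\RS$, and suppose that a holomorphic germ of $f$ at $\infty$ is given. Take $f_j=f^j$ and $w=f$. The formulae for Vandermonde determinants give
\[
M_{0,\dots,k-1}\equiv1,\qquad M_{0,\dots,k-2,k}(\{\xx_1,\dots,\xx_k\})=f(\xx_1)+\dots+f(\xx_k).
\]
So $\{0,\dots,k-1\}$ is always regular, and Theorem~\ref{t3} has the following consequence.

\begin{Corollary}
\label{c2}
For every algebraic function $f$ of degree $m+1$, every $k=1,\dots,m$ and every fixed $s\ge s_0$,
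\[
\frac{D_{n;0,\dots,k-2,k}(z)}{D_{n;0,\dots,k-1}(z)}\xrightarrow{\mcap}f(\zz^{(0)})+\dots+f(\zz^{(k-1)})
\]
on compact subsets of $\CC\setminus F_k$, with the rate $e^{-n(u_k-u_{k-1})}$ in the sense of~\eqref{rate}. If $s=s_n\to\infty$, the same holds on compact subsets of $\CC\setminus F$.
\end{Corollary}

Subtracting the sums for consecutive $k$ gives the values of $f$ on the sheets $0,\dots,m-1$ over $\CC\setminus F$. In~\cite{Ko} this was achieved when all the surfaces $\TRS_{[k]}$ are connected.

We do not compute $s_0$, but the procedure does not need it. One may take, for example, $s_n=\lceil\log(n+1)\rceil$. Then the only information used is the number $m$ and the first $(m+1)n+O(\log n)$ Taylor coefficients of the germ. Only the linear systems for type~II polynomials have to be solved, and any non-zero solutions will do.

\section{The remainder function on $\TRS_{[k]}$ and the space of solutions}
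\label{s4}

Let $\pi^{-1}(z)=\{\xx_1,\dots,\xx_{m+1}\}$ and $\tz=\{\xx_1,\dots,\xx_k\}$. Taking the exterior product of \eqref{exp} with the vectors $\vec f(\xx_j)$, $j>k$, we find
\begin{equation}
\label{R}
R_n(\tz)=W(\xx_1,\dots,\xx_k)\,
\frac{P_n(z)\wedge\vec f(\xx_{k+1})\wedge\dots\wedge\vec f(\xx_{m+1})}{\vec f(\xx_1)\wedge\dots\wedge\vec f(\xx_{m+1})}.
\end{equation}
The denominator is not identically zero, because the $f_j$ are independent over $\CC(z)$. The right-hand side does not depend on the numbering inside $\tz$ or inside its complement. It is holomorphic outside a finite set and has at most power growth there. So $R_n$ is meromorphic on $\TRS$.

A point of $\tpi^{-1}(\infty)$ is of the \emph{first kind} if the nearby subsets contain a point close to $\io$, and of the \emph{second kind} otherwise. Since $\RS$ is connected, each component of $\TRS$ has points of both kinds. Up to a bounded term, $-\tu$ equals $(m+1-k)\log|z|$ at points of the first kind and $-k\log|z|$ at points of the second kind. In particular, if $\infty\notin F(c)$, then the point $\tz_c$ over $\infty$ is non-critical and of the first kind.

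Let $\tN$ be the divisor that equals $-(m+1-k)\tpi^*(\infty)$ at points of the first kind and $k\,\tpi^*(\infty)$ at points of the second kind. It is the divisor of logarithmic singularities of $-\tu$, so it has degree zero on each component. Inequalities for the divisor of a function will refer only to the components on which the function is not identically zero.

\begin{Proposition}
\label{p1}
For each $d$ there is an effective divisor $B$ on $\TRS$ such that $(R_n)\ge n\tN-B$ for all $n$ and all $P_n\in\cP_k(n,d)$.
\end{Proposition}

\begin{proof}
By \eqref{R}, $R_n$ is a linear combination of the $P_{n;J}$ with fixed meromorphic coefficients. This gives the bound over $\CC$ and at points of the first kind. Near a point of the second kind, one of the vectors $\vec f(\xx_j)$ with $j>k$ is $\vec f_\infty(z)$. Hence \eqref{def} gives $R_n=O(|z|^{-kn+C})$ with $C$ independent of $n$.
\end{proof}

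Next we describe $\cP_k(n,0)$ in terms of type~I polynomials. Let $T_n$ be the space of polynomial covectors $Q=(Q_0,\dots,Q_m)$ such that
\[
\deg Q_j\le n,\qquad\langle Q,\vec f_\infty\rangle=O(z^{-mn-1}).
\]
We identify a $k$-vector $P$ with the form $(v_1,\dots,v_{m+1-k})\mapsto P\wedge v_1\wedge\dots\wedge v_{m+1-k}$. If $P_n=Q^1\wedge\dots\wedge Q^{m+1-k}$ under this identification, then the numerator of the fraction in \eqref{R} is
\begin{equation}
\label{dual}
\det\bigl(\langle Q^i(z),\vec f(\xx_{k+j})\rangle\bigr)_{i,j=1}^{m+1-k}.
\end{equation}

\begin{Proposition}
\label{p2}
The space $\cP_k(n,0)$ contains all exterior products of $m+1-k$ elements of $T_n$, and it contains a decomposable solution. If there is no $Q\ne0$ such that both $Q$ and $zQ$ lie in $T_n$, then $\dim T_n=m$ and $\cP_k(n,0)=\bigwedge^{m+1-k}T_n$.
\end{Proposition}

\begin{proof}
Let $e_0,\dots,e_m$ be the standard basis of $\CC^{m+1}$. Extend the trivial bundle of covectors over $\CC$ to a bundle $\cE_n$ over $\hC$ as follows: a covector is regular at $\infty$ if it is bounded on the vectors
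\begin{equation}
\label{frame}
z^{mn+1}\vec f_\infty,\quad z^{-n}e_1,\ \dots,\ z^{-n}e_m.
\end{equation}
Then $H^0(\cE_n)=T_n$. The determinant of \eqref{frame} is $z$, so $\deg\cE_n=-1$.

A polynomial form $P$ is a section of $\bigwedge^{m+1-k}\cE_n$ if and only if it is bounded on all $(m+1-k)$-tuples from \eqref{frame}. The tuples that contain the first vector give $\vec f_\infty\wedge P=O(z^{-kn-1})$. The other tuples give $\deg P_J\le(m+1-k)n$ for $J\ni0$, and the same bound for the remaining $J$ follows from the first condition. Thus $\cP_k(n,0)=H^0(\bigwedge^{m+1-k}\cE_n)$.

By the Birkhoff--Grothendieck theorem~\cite{Gr}, $\cE_n\cong\bigoplus_{i=0}^m\mathcal O(a_i)$ with integers $a_0\ge\dots\ge a_m$ whose sum is $-1$. The sum of the first $m+1-k$ of them is at least $-(m+1-k)/(m+1)>-1$, hence non-negative. So the exterior product of the corresponding summands has a non-zero section, which is a decomposable solution. The last hypothesis of the proposition means that $a_0\le0$. Then $(a_i)=(0,\dots,0,-1)$, and the last assertion follows.
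\end{proof}

\section{Proofs of Theorems~\ref{t1}--\ref{t3}}
\label{s5}

\subsection{Auxiliary results}

\begin{Lemma}
\label{l1}
Let $L\ne L'$ be two branches of $\tpi^{-1}$ in a disc contained in $\CC\setminus\Sigma$. Then the harmonic function $\tu(L)-\tu(L')$ is not constant. Consequently, $F$ and all the sets $F(c)$ lie in countable unions of analytic arcs and points, and have zero area.
\end{Lemma}

\begin{proof}
Take a branch $\xx$ of $\pi^{-1}$ that belongs to $L$ but not to $L'$. Continue all branches along a path that carries $\xx$ into a neighbourhood of $\io$. There $\tu(L)-\tu(L')=-(m+1)\log|z|+O(1)$. The assertion about $F$ is the case $k=1$.
\end{proof}

For $Z\subset\hC$, let $Z^\varepsilon$ be the $\varepsilon$-neighbourhood of $Z$ in the spherical metric.

\begin{Lemma}
\label{l2}
For each $d$ there are a number $S$ and a function $C(\varepsilon)$ with the following property. For every $n$ and every $P_n\in\cP_k(n,d)$ there is a set $Z_n\subset\hC$ of at most $S$ points such that, whenever $\lambda_{n,\alpha}>-\infty$,
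\begin{equation}
\label{size}
\bigl|\log|R_n|+n\tu-\lambda_{n,\alpha}\bigr|\le C(\varepsilon)\quad\text{on }\TRS_\alpha\setminus\tpi^{-1}(Z_n^\varepsilon).
\end{equation}
\end{Lemma}

\begin{proof}
Fix a smooth conformal metric on $\TRS_\alpha$. The Green function $g(\cdot,\ba)$ of its Laplacian, taken with a suitable constant factor, satisfies $g(\tz,\ba)=\log\dist(\tz,\ba)+O(1)$ uniformly in both variables. Its mean value with respect to $\tpi^*d\sigma$ is therefore bounded uniformly in $\ba$.

By Proposition~\ref{p1}, on $\TRS_\alpha$ we have $(R_n)=n\tN-B+A_n$, where $A_n$ is effective and has the same degree as the part of $B$ on $\TRS_\alpha$. Hence
\[
\log|R_n|+n\tu=\sum_{\ba\in A_n}g(\cdot,\ba)-\sum_{\bb\in B}g(\cdot,\bb)+\mathrm{const},
\]
because the difference of the two sides is harmonic on the compact surface $\TRS_\alpha$. The constant is $\lambda_{n,\alpha}+O(1)$. Since $\tpi$ is Lipschitz, it suffices to take for $Z_n$ the projection of $B$ and of the divisors $A_n$ for all components.
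\end{proof}

We always add to $Z_n$ a fixed finite set. It consists of $\infty$, the set $\Sigma$, and the projections of the isolated zeros and poles of $W^2$ and of all the $M_J$. If $U$ is a fixed set of positive area, then $U\setminus Z_n^\varepsilon\ne\varnothing$ for some $\varepsilon>0$ independent of $n$. So \eqref{size} determines the weights, up to $O(1)$, from the values of $R_n$ over one suitable point of $U$.

\subsection{Proof of Theorem~\ref{t1}}

Multiply $P_n$ by a constant so that $\max_{\alpha\in\cA_J}\lambda_{n,\alpha}=0$. Put $\Phi_n=R_nM_J$. This function vanishes on the components outside $\cA_J$. After enlarging $B$ we have $(\Phi_n)\ge n\tN-B$, so $\Phi_n$ has at most $\deg B$ isolated zeros over $\CC$. By \eqref{exp}, $P_{n;J}$ is the sum of the values of $\Phi_n$ over $z$. For $z\notin F(c)$ write
\[
P_{n;J}(z)=\Phi_n(\tz_c)\bigl(1+h_n(z)\bigr).
\]
Let $K\subset\CC\setminus F(c)$ be compact and let $\varepsilon>0$. By Lemma~\ref{l2}, uniformly on $K\setminus Z_n^\varepsilon$,
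\begin{equation}
\label{dom}
\frac1n\log|\Phi_n(\tz_c)|=V_c(z)+o(1),\qquad|h_n(z)|\le e^{-n(\Delta_c(z)-o(1))}.
\end{equation}

1) We show that $L=2\deg B+d$ works. Suppose that, along a subsequence, $P_{n;J}$ has more than $L$ zeros outside an open neighbourhood $O$ of $F(c)$. We may assume that the points of $Z_n$ converge. Choose a smoothly bounded open set $\Omega\supset\hC\setminus O$ such that $\overline\Omega\cap F(c)=\varnothing$ and $\partial\Omega$ avoids the limit points. By \eqref{dom}, $h_n\to0$ uniformly on $\partial\Omega$. So for large $n$ the meromorphic function $1+h_n$ has equally many zeros and poles in $\Omega$.

Write $(\Phi_n)=n\tN-B+A_n$, where $A_n\ge0$ and $\deg A_n\le\deg B$. At a finite point, the order of the pole of $1+h_n$ is at most the multiplicity of $\tz_c$ in $A_n$. If $\infty\in\Omega$, then $\tN$ has coefficient $-(m+1-k)$ at the corresponding point $\tz_c$. By \eqref{def}, the order of the pole at $\infty$ then exceeds that multiplicity by at most $d$. Thus $1+h_n$ has at most $\deg B+d$ poles, and hence at most $\deg B+d$ zeros, in $\Omega$. It follows that $P_{n;J}$ has at most $L$ zeros there, a contradiction.

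2) By \eqref{dom} and Lemma~\ref{l1}, $\frac1n\log|P_{n;J}|\to V_c$ in measure. For a fixed small $\varepsilon$ there is a circle $|z|=\varrho_n\in[1,2]$ that misses $Z_n^\varepsilon$. On it $|P_{n;J}|\le e^{Cn}$ by \eqref{size}. Put $d_n=(m+1-k)n+d$. The maximum principle gives
\[
\log|P_{n;J}(z)|\le Cn+d_n\log^+|z|.
\]
Recall that a sequence of subharmonic functions in a plane domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^p_{\rm loc}$ for all $p<\infty$ \cite[Theorems 3.2.12 and 3.2.13]{Ho}. Apply this to $\frac1n\log|P_{n;J}|$ in $\CC$, and to $\frac1n\log|z^{-d_n}P_{n;J}|$ in $\{1<|z|\le\infty\}$. We obtain $\frac1n\log|P_{n;J}|\to V_c$ in $L^p(\hC,d\sigma)$. Subtracting the mean values gives 2).

3) The signed measures $\frac1n\ddc\log|P_{n;J}|$ have bounded total variation, and by 2) they converge to $\ddc V_c$ as distributions. \qed

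\subsection{Proof of Theorem~\ref{t2}}

By \eqref{exp} and Lemma~\ref{l2}, uniformly on $K\setminus Z_n^\varepsilon$,
\begin{equation}
\label{vec}
\frac{P_n(z)}{R_n(\tz_c)}=M(\tz_c)+O\bigl(e^{-n(\Delta_c(z)-o(1))}\bigr).
\end{equation}
On this set $|M(\tz_c)|$ is bounded above and $|M_I(\tz_c)|$ is bounded away from zero, uniformly in $n$. So for large $n$ the set in \eqref{rate} is contained in $K\cap Z_n^\varepsilon$.

For small $\varepsilon$ the set $K\cap Z_n^\varepsilon$ lies in a lemniscate $\{|p|\le C_K\varepsilon\}$, where $p$ is a monic polynomial of degree at most $S$. Its capacity is therefore at most $(C_K\varepsilon)^{1/S}$. Since $\varepsilon$ is arbitrary, \eqref{rate} follows. Convergence in capacity follows from \eqref{rate}, because $\min_K\Delta_c>0$. \qed

\subsection{Proof of Theorem~\ref{t3}}

By \eqref{def} with $k=1$, we have $q_\nu=q_{\nu;0}\vec f_\infty+O(z^{-\nu-1})$ and $\deg q_{\nu;0}\le m\nu$. When the product \eqref{D} is expanded, the vector $\vec f_\infty$ occurs at most once in each non-zero term. Hence
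\[
\deg D_{n;J}\le m\bigl(n+(k-1)s\bigr)-(k-1)n,\qquad\vec f_\infty\wedge D_n=O(z^{-k(n+1)}),
\]
so that $D_n\in\cP_k(n,m(k-1)s)$.

Let $r_\nu$ be the remainder function of $q_\nu$. It is defined on the connected surface $\TRS_{[1]}=\RS$, so we may scale $q_\nu$ to make its only weight zero. Let $Z_\nu$ and $C(\varepsilon)$ be given by Lemma~\ref{l2} for $k=1$, $d=0$. Put $\nu_i=n+(k-i)s$ for $i=1,\dots,k$, and let $Y_n=\bigcup_iZ_{\nu_i}$. The number of points in $Y_n$ is bounded independently of $n$ and $s$.

Since $q_\nu(z)=\sum_{\xx\in\pi^{-1}(z)}r_\nu(\xx)\vec f(\xx)$, the remainder function of $D_n$ is
\begin{equation}
\label{RD}
R_n(\{\xx_1,\dots,\xx_k\})=\pm W(\xx_1,\dots,\xx_k)\det\bigl(r_{\nu_i}(\xx_j)\bigr)_{i,j=1}^k.
\end{equation}
Let $K\subset\CC\setminus F$ be compact, and let $\eta>0$ be the minimum over $K$ of all the differences $u_j-u_{j-1}$. Take $z\in K\setminus Y_n^\varepsilon$ and $\xx_j=\zz^{(l_j)}$ with $l_1<\dots<l_k$. By \eqref{size}, the term of the determinant corresponding to a permutation $\tau$ has modulus
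\[
\exp\Bigl(-\sum_i\nu_iu_{l_{\tau(i)}}(z)+\theta_\tau\Bigr),\qquad|\theta_\tau|\le kC(\varepsilon).
\]
The $\nu_i$ decrease in steps of $s$, and the $u_{l_i}$ increase in steps of at least $\eta$. Interchanging an inverted pair in $\tau$ therefore lowers the sum by at least $s\eta$. So the identity permutation dominates as soon as
\begin{equation}
\label{s0}
k!\,e^{2kC(\varepsilon)-s\eta}\le\tfrac12,
\end{equation}
and then, for \emph{all} $l_1<\dots<l_k$,
\begin{equation}
\label{det}
\Bigl|\log\bigl|\det\bigl(r_{\nu_i}(\zz^{(l_j)})\bigr)\bigr|+\sum_i\nu_iu_{l_i}(z)\Bigr|\le kC(\varepsilon)+\log2.
\end{equation}

1) Let $K$ be a fixed disc. Choose $\varepsilon$, independent of $n$ and $s$, so that $Y_n^\varepsilon$ covers at most half of the area of $K$. Then choose $s_0$ so that \eqref{s0} holds for $s\ge s_0$, and fix such an $s$. By \eqref{RD} and \eqref{det}, $R_n$ does not vanish identically on any component.

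Apply Lemma~\ref{l2} to $D_n$, and call the resulting set $Z_n'$. For some $\varepsilon'>0$ independent of $n$, there is a point $z\in K$ outside $Y_n^\varepsilon\cup(Z_n')^{\varepsilon'}$. By \eqref{RD} and \eqref{det}, $\log|R_n|+n\tu=O(1)$ at all points of $\TRS$ over $z$. Hence $\lambda_{n,\alpha}=O(1)$ for every $\alpha$, and the sequence is balanced.

2) For any $K$ and $\varepsilon$, condition \eqref{s0} holds for large $n$. If $(l_1,\dots,l_k)\ne(0,\dots,k-1)$, then $l_i\ge i-1$ for all $i$ and $l_k\ge k$. Hence
\[
\sum_i\nu_i(u_{l_i}-u_{i-1})\ge n(u_k-u_{k-1}).
\]
Add to $Y_n$ the fixed finite set described after Lemma~\ref{l2}. Then \eqref{det} gives \eqref{vec} with $c=0$ on $K\setminus Y_n^\varepsilon$, and we conclude as in the proof of Theorem~\ref{t2}. \qed

\section{The role of the connectedness condition}
\label{s6}

\subsection{All types occur}

\begin{Statement}
\label{st1}
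$1)$ If $I$ is not regular, then for no sequence of solutions with fixed slack does $\frac1n\log|P^*_{n;I}|$ converge to $V_0-\int V_0\,d\sigma$.

$2)$ There is $d_0$ such that every $c\in[-\infty,0]^{\cA}$ with $\max c_\alpha=0$ is the type on $\cA$ of some sequence $P_n\in\cP_k(n,d_0)$.

$3)$ All sequences of solutions with slack $d_0$ have the standard asymptotics for all index sets if and only if $\TRS$ is connected.
\end{Statement}

\begin{proof}
1) Suppose that a component $\TRS_\alpha$ contains a principal point and that $c_\alpha=-\infty$. Then on some disc $\tz_c$ differs from the principal point, and $V_c-V_0$ is not constant by Lemma~\ref{l1}. If $I$ is not regular, this applies to every type on $\cA_I$. Now use Theorem~\ref{t1}.

2) Let $B'$ be an effective divisor with $(M_J)\ge-B'$ for all $J$. Since $\tN$ has degree zero on each component, the Riemann--Roch theorem gives a number $\kappa\in\mathbb N$ with the following property. For every $\nu$ there is a function $R$, not identically zero on any component, such that $(R)\ge\nu\tN+B'-\kappa\,\tpi^*(\infty)$.

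The sum $P=\sum R(\tz)M(\tz)$ over $\tpi^{-1}(z)$ is a polynomial of degree at most $(m+1-k)\nu+\kappa$. Near points of the first kind $\vec f_\infty\wedge M=0$, so $\vec f_\infty\wedge P=O(z^{-k\nu+\kappa})$. Taking $\nu=n+\kappa+1$, we get $P\in\cP_k(n,d_0)$ with $d_0=(m+1-k)(\kappa+1)+\kappa$. We may multiply $R$ by a separate constant on each component, and so the weights can be prescribed arbitrarily.

3) Sufficiency follows from Corollary~\ref{c1}. If $\TRS$ is disconnected, choose a component $\TRS_\alpha$ with a principal point and some $\beta\ne\alpha$. Take $R_n$ non-zero only on $\TRS_\beta$, take $J$ with $\beta\in\cA_J$, and argue as in 1).
\end{proof}

Unbalanced solutions also occur for $d=0$, even in genus zero.

\begin{Example}
\label{ex1}
Let $\RS$ be the $w$-sphere, let $z=1/H(w)$ with $H(w)=(w^2-1)(w^2-16)$, and let $\io$ be the point $w=1$. Take $f_j=w^j$, $m=3$ and $k=2$. The surface $\TRS$ has two components: the pairs $\{w,-w\}$, and all other pairs. Here $u=4\log|w-1|-\log|H(w)|+\mathrm{const}$. So for large $|z|$ the points $\zz^{(0)},\dots,\zz^{(3)}$ are close to $1,-1,4,-4$, in this order.

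Expanding in powers of $H$ shows that every polynomial in $w$ of degree at most $4n+3$ has the form $H^n\sum_jQ_j(z)w^j$ with $\deg Q_j\le n$. Hence there are $Q^1,Q^2\in T_n$ with
\[
\langle Q^1,\vec f\rangle=(w-1)^{4n+1}H^{-n},\qquad\langle Q^2,\vec f\rangle=w^2(w-1)^{4n+1}H^{-n}.
\]
By Proposition~\ref{p2}, $P_n=Q^1\wedge Q^2$ lies in $\cP_2(n,0)$. By \eqref{dual}, its remainder function vanishes identically on the first component and not on the second. Theorem~\ref{t2} shows that, for large $|z|$, the ratio $P_{n;0,2}/P_{n;0,1}$ converges in capacity to $f(\zz^{(0)})+f(\zz^{(2)})$, which is close to~$5$. The sum over the first two sheets is~$0$.
\end{Example}

\subsection{Proof of Theorem~\ref{t4}}

The existence of decomposable solutions is part of Proposition~\ref{p2}. Fix a closed disc $U\subset\CC\setminus\Sigma$, and consider the $k$-element sets $L$ of branches of $\pi^{-1}$ in $U$.

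For a given $J$, the sets $L$ with $M_J(L)\not\equiv0$ are the bases of the matroid formed by the rows of the matrix $(f_j(\xx))_{\xx,\,j\in J}$ over the field of meromorphic functions in $U$. This matroid has rank $k$ and is invariant under analytic continuation. Hence it is uniform, and $\cA_J=\cA$.

Now let the $P_n$ be decomposable. It suffices to show that every subsequence with a type $c$ on $\cA$ has $c=0$. Normalize so that $\max_\alpha\lambda_{n,\alpha}=0$, and write $c(L)=c_\alpha$ if $L$ lies on $\TRS_\alpha$. Choose $z_n\in U\setminus Z_n^\varepsilon$. Let $\rho_n(L)=R_n(L)/W(L)$, evaluated at $z_n$. These numbers are the coordinates of $P_n(z_n)$ in the basis formed by the exterior products of the vectors $\vec f(\xx)$. By \eqref{size},
\[
\tfrac1n\log|\rho_n(L)|+\tu(L)\to c(L),
\]
where $\tu(L)$ is also evaluated at $z_n$. For $\xx\in L\setminus L'$ we have the Pl\"ucker relation
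\[
\rho_n(L)\rho_n(L')=\sum_{\yy\in L'\setminus L}\pm\rho_n(L-\xx+\yy)\,\rho_n(L'-\yy+\xx).
\]
The quantity $\tu(L)+\tu(L')$ does not change when $\xx$ and $\yy$ are exchanged. Therefore
\[
c(L)+c(L')\le\max_{\yy\in L'\setminus L}\bigl(c(L-\xx+\yy)+c(L'-\yy+\xx)\bigr).
\]
This is the exchange axiom for valuated matroids of Dress and Wenzel~\cite{DW}. Since $c\le0$, it shows that the non-empty invariant family $\{L:c(L)=0\}$ is the family of bases of a matroid. By assumption it contains every $L$, so $c=0$.

If $\TRS$ is connected, then every non-empty invariant family contains all $k$-element sets. Let $k=2$, and consider a matroid invariant under a transitive group. Every element belongs to a basis. The relation ``$\xx=\yy$ or $\{\xx,\yy\}$ is not a basis'' is then an invariant equivalence relation with at least two classes. If the group is primitive, the classes are single points and the matroid is uniform. The case $k=m-1$ follows by taking complements of bases. \qed

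\begin{Remark}
For $k=2$, under the last hypothesis of Proposition~\ref{p2}, all solutions with $d=0$ are decomposable, because $\dim T_n=m$. For such $n$ no choice has to be made. Theorem~\ref{t4} applies, for example, to $w^5=R(z)$ for all $k$, although $\TRS_{[2]}$ and $\TRS_{[3]}$ are then disconnected.
\end{Remark}

\subsection{Proof of Theorem~\ref{t5}}

We arrange that, for $n\in\Lambda$, the functions $\langle Q,\vec f\rangle$ with $Q\in T_n$ become exponentially close to holomorphic differentials after multiplication by a common factor. On a hyperelliptic surface, holomorphic differentials do not separate conjugate points. This forces one of the weights to be small for all solutions at once. Throughout this subsection $s$ denotes a coordinate.

\medskip
\emph{Step 1. A family of surfaces.} For $\xi\in\CC^{10}$ consider the surface $\RS$ of genus $4$ and the projection $\pi$ given by
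\[
y^2=\prod_{i=1}^{10}(s-\xi_i),\qquad z=s+\frac1s.
\]
The parameter $\xi$ ranges over a small ball $X$, which will be shrunk several times. Its centre $\xi^0$ corresponds to $y^2=s^{10}-2^{10}$, with $\xi_1^0=2$. The projection has $14$ simple critical points: the ten branch points of $y$ and the four points over $s=\pm1$.

Let $\iota(s,y)=(s,-y)$. Let $\io$ be the point over $s=\infty$ at which $y\sim s^5$. The holomorphic differentials are $h(s)\,ds/y$ with $\deg h\le3$. Let $\mathcal K$ be the divisor of $ds/y$, which is supported over $s=\infty$.

The surface $\TRS=\TRS_{[2]}$ has two components. The first, $\TRS_\alpha$, consists of the pairs $\{\xx,\iota\xx\}$. The second, $\TRS_\beta$, consists of the pairs with one point over $s$ and one over $1/s$. It is connected, because a loop around $\xi_1+1/\xi_1$ interchanges two conjugate points and fixes the other two. Taking complements in a fibre preserves each component.

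There is a unique monic quartic $\Pi_\xi$ such that $\Pi_\xi(s)\,ds/y$ has purely imaginary periods. Let $G$ be the real part of its integral from the branch point $\xi_1$. Then $G\circ\iota=-G$, and
\[
u=-2G-\log|s|
\]
(compare formula (12) in~\cite{IS}). The maxima of $-\tu$ over $z$ on the two components are
\[
v_\alpha=2\bigl|\log|s|\bigr|,\qquad v_\beta=2|G(s)|+2|G(1/s)|.
\]
For $\xi=\xi^0$ we have $\Pi_\xi=s^4$ and $G=\frac15\log|(s^5+y)/32|$. This vanishes at $s=2$ and at $s=1/2$. Hence, for $\xi$ near $\xi^0$,
\begin{equation}
\label{sign}
v_\alpha>v_\beta\ \text{ at }z=5/2,\qquad v_\alpha\le v_\beta\ \text{ at }z=2.
\end{equation}

Fix a basis of cycles, and let $2\pi i\,b(\xi)$, with $b(\xi)\in\mathbb R^8$, be the vector of periods of $\Pi_\xi\,ds/y$. We claim that \emph{$b$ is a submersion near $\xi^0$}. This is a known property of the Betti map of the Pell--Abel equation (see~\cite{BCZ,BG}), and the proof is short.

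Consider the periods of $\Pi\,ds/y$ as a holomorphic function of $\xi$ and of the monic quartic $\Pi$. Among its partial derivatives are the period vectors of the four basic holomorphic differentials, and those of the differentials
\[
\frac{\Pi(s)\,ds}{2(s-\xi_i)y},\qquad i=1,\dots,4.
\]
Since $\Pi(\xi_i)\ne0$, each of the latter has a double pole at $\xi_i$ and no other pole. A linear combination of these eight differentials with zero periods is the differential of a function with at most simple poles at $\xi_1,\dots,\xi_4$. No non-zero holomorphic differential vanishes at these four points, so by Riemann--Roch the function is constant and the combination is trivial. Thus the period map is a submersion to $\CC^8$. The preimage of $(i\mathbb R)^8$ is the graph of $\xi\mapsto\Pi_\xi$, and the claim follows.

\medskip
\emph{Step 2. The function $f$.} First let $\xi=\xi^0$. Fix a point $\pp$ with $\pi(\pp)\notin\Sigma\cup\{\infty\}$. Consider the space of functions whose only pole is at $\pp$ and has order at most $15$. By Riemann--Roch, the $1$-jets of such a function can be prescribed at any four points other than $\pp$. We call a pair of distinct points $\ba,\bb$ with $\pi(\ba)=\pi(\bb)$ and $f(\ba)=f(\bb)$ a \emph{node}. Almost every $f$ in this space has the following properties:

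(a) the pole has order exactly $15$, and $df\ne0$ at the critical points of $\pi$;

(b) there are no nodes over $F\cup\Sigma\cup\{\infty,\pi(\pp)\}$;

(c) there is at most one node over each point, and $df/dz$ takes different values at its two points.

Indeed, (a) excludes finitely many hyperplanes. By Lemma~\ref{l1}, (b) excludes countably many families of complex hyperplanes, each depending on at most one real parameter. Condition (c) excludes subspaces of complex codimension two depending on one complex parameter. All these sets have measure zero.

Fix such an $f$. The discriminant $\prod_{i<j}(f(\xx_i)-f(\xx_j))^2$ is a non-zero rational function of $z$, so $1,f,f^2,f^3$ are independent. Its only pole is at $\pi(\pp)$ and has order $90$. It has zeros of total order $14$ on $\Sigma$, a double zero under each node, and no other zeros. So there are exactly $38$ nodes $\{\ba_j,\bb_j\}$. By (b), we can label them so that $u(\ba_j)>u(\bb_j)$.

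We can write $f=(A_1(s)+yA_2(s))/(s-s(\pp))^{15}$, where $\deg A_1\le15$, $\deg A_2\le10$, and the numerator vanishes to order $15$ at $\iota\pp$. Keep $s(\pp)$, $A_2$ and the coefficient of $s^{15}$ in $A_1$ fixed. The vanishing condition then determines $A_1$ for each $\xi$, and so $f$ extends to a holomorphic family over $X$. By (c) the nodes persist. After shrinking $X$ there is $\gamma>0$ such that
\begin{equation}
\label{gap}
u(\ba_j)-u(\bb_j)\ge2\gamma,\qquad j=1,\dots,38,\quad\xi\in X.
\end{equation}
Define divisors of degrees $6$ and $0$ by
\[
\Gamma=45\pp-\io-\sum_{j=1}^{38}\ba_j,\qquad N=\pi^*(\infty)-4\io.
\]
Here $N$ is the divisor of logarithmic singularities of $-u$. It differs from $2(\iota\io-\io)$ by the divisor of the function $s$.

\medskip
\emph{Step 3. The choice of $\xi$ and $\Lambda$.} Choose four points $\pp_i$ with distinct fixed coordinates $s_i$, not lying over $\Sigma$, $\infty$, $\pi(\pp)$ or any $\pi(\ba_j)$. For small $t\in\CC^4$, let $\pp_i(t)$ be the point near $\pp_i$ with coordinate $s_i+t_i$. Put $E(t)=\sum_i(\pp_i(t)-\pp_i)$. By Lagrange interpolation there is a unique $\tau=\tau(\xi)\in\CC^4$ such that
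\begin{equation}
\label{tau}
\sum_{i=1}^4\tau_i\frac{h(s_i)}{y(\pp_i)}=h'(0)\qquad\text{whenever }\deg h\le3.
\end{equation}
Let $X_n$ be the set of those $\xi\in X$ for which there is $t$ with
\begin{equation}
\label{hit}
|e^{\gamma n}t-\tau(\xi)|<1/n,\qquad\Gamma+nN+E(t)\sim\mathcal K,
\end{equation}
where $\sim$ denotes linear equivalence.

For a divisor $E$ of degree zero, take the differential of the third kind with residue divisor $E$ and purely imaginary periods. Let $\chi(E)\in\mathbb R^8/\mathbb Z^8$ be its period vector divided by $2\pi i$. This is the Abel--Jacobi map in real coordinates. It depends smoothly on $\xi$ and on the points of $E$, and it vanishes exactly on principal divisors. The equivalence in \eqref{hit} reads
\[
2nb(\xi)+\chi(\Gamma-\mathcal K)+\chi(E(t))=0\quad\text{in }\mathbb R^8/\mathbb Z^8.
\]
No non-zero holomorphic differential vanishes at all the $\pp_i$. So $t\mapsto\chi(E(t))$ is a local diffeomorphism for small $t$, and $X_n$ is open for large $n$.

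Every non-empty open set $X'\subset X$ meets $X_n$ for all large $n$. To see this, take a smooth section $v\mapsto\xi(v)\in X'$ of the submersion $b$, defined on a closed ball with centre $v^*$. On this ball lift the map
\[
v\mapsto\chi\bigl(\Gamma-\mathcal K+E(e^{-\gamma n}\tau)\bigr),\qquad\xi=\xi(v),
\]
to a continuous map $\varphi_n$ into $\mathbb R^8$ that is bounded uniformly in $n$. Choose $\ell_n\in\mathbb Z^8$ with $\ell_n-2nv^*$ bounded. For large $n$ the map $v\mapsto(\ell_n-\varphi_n(v))/(2n)$ sends the ball into itself. By Brouwer's theorem it has a fixed point $v$, and then $\xi(v)\in X_n$.

By Baire's theorem, some $\xi\in X$ belongs to infinitely many $X_n$. We fix this $\xi$, put $\Lambda=\{n:\xi\in X_n\}$, and for $n\in\Lambda$ take $t=t(n)$ as in \eqref{hit}.

\medskip
\emph{Step 4. The spaces $T_n$ for $n\in\Lambda$.} By \eqref{hit} there is a meromorphic differential $\theta_n=\vartheta_n\,ds/y$ with divisor $\Gamma+nN+E(t)$. The function $\log|\vartheta_n|+nu$ is harmonic apart from logarithmic singularities on $\Gamma-\mathcal K+E(t)$. As in Lemma~\ref{l2}, we can scale $\theta_n$ so that
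\begin{equation}
\label{theta}
\log|\vartheta_n|=-nu+g_0+O(1)
\end{equation}
outside fixed small neighbourhoods of the $\pp_i$. Here $g_0$ is a fixed function, harmonic apart from logarithmic singularities on $\Gamma-\mathcal K$. In particular, $|\res_{\ba_j}\theta_n|\asymp e^{-nu(\ba_j)}$ and $|(\theta_n/ds)(\bb_j)|\asymp e^{-nu(\bb_j)}$.

To $Q\in T_n$ we assign the differential $\omega=\langle Q,\vec f\rangle\theta_n$. This assignment is linear and injective. The function $\langle Q,\vec f\rangle=\sum Q_jf^j$ has divisor at least $-45\pp+\io-nN$. Therefore
\begin{equation}
\label{divom}
(\omega)\ge-\sum_j\ba_j+E(t).
\end{equation}
So $\omega$ belongs to the fixed finite-dimensional space of differentials with at most simple poles at the $\ba_j$ and the $\pp_i$. Fix a Hermitian norm on this space, and let $\|\omega\|\le1$. All estimates below are uniform in such $\omega$.

The function $\langle Q,\vec f\rangle$ takes the same value at $\ba_j$ and $\bb_j$. Hence, by \eqref{gap},
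\[
\res_{\ba_j}\omega=\frac{\omega}{\theta_n}(\bb_j)\,\res_{\ba_j}\theta_n=O(e^{-2\gamma n}).
\]
Near $\pp_i$ write $\omega=\bigl(\varrho_i/(s-s_i)+g_i(s)\bigr)ds$, where $g_i$ is holomorphic and uniformly bounded. By \eqref{divom}, $\varrho_i=-t_ig_i(s_i+t_i)$. Thus all residues of $\omega$ are $O(e^{-\gamma n})$, and so
\begin{equation}
\label{near}
\omega=h(s)\frac{ds}y+O(e^{-\gamma n}),\qquad\deg h\le3.
\end{equation}
It follows that $e^{\gamma n}\varrho_i=-\tau_ih(s_i)/y(\pp_i)+o(1)$. The residue theorem gives $\sum_i\varrho_i=O(e^{-2\gamma n})$, and so $h'(0)=o(1)$ by \eqref{tau}. Consequently, every limit of such differentials as $n\to\infty$ has the form $h\,ds/y$ with
\[
h\in\mathcal H:=\operatorname{span}(1,s^2,s^3).
\]

\emph{The ratio of two linearly independent elements of $\mathcal H$ is never a rational function of $z$.} Such a ratio has degree at most $3$ in $s$, so it would have degree $1$ in $z$. The two elements would then span the space with basis $s\,l(s)$, $(1+s^2)l(s)$, for some non-zero polynomial $l$ of degree at most $1$. The condition $h'(0)=0$ for these two polynomials gives $l(0)=l'(0)=0$, which is impossible.

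Suppose that for infinitely many $n\in\Lambda$ there were $Q\ne0$ with $Q,zQ\in T_n$. Normalizing by $\max(\|\omega\|,\|z\omega\|)=1$ and passing to a limit, we would obtain two non-zero elements of $\mathcal H$ with ratio $z$. So Proposition~\ref{p2} applies for all large $n\in\Lambda$, and gives $\dim T_n=3$ and $\cP_2(n,0)=\bigwedge^2T_n$. Every element of this space is decomposable. Hence, up to a constant factor, \emph{every} solution is $P_n=Q^1\wedge Q^2$, where the corresponding differentials $\omega^1,\omega^2$ are orthonormal.

\medskip
\emph{Step 5. The weights.} Take any choice of solutions and any infinite subset of $\Lambda$. Pass to a further subsequence along which the $P_n$ have a type $c$ and $\omega^i\to h_i\,ds/y$ for $i=1,2$. The polynomials $h_1,h_2\in\mathcal H$ are linearly independent. By Step~4,
\[
\Theta(s):=h_1(s)h_2(1/s)-h_2(s)h_1(1/s)\not\equiv0.
\]
Let $U$ be a small closed disc in the $z$-plane over which $\Theta$ and the fixed factors in \eqref{R} and \eqref{theta} have no zeros or singularities, and which avoids $\Sigma$ and the neighbourhoods of the $\pi(\pp_i)$. Write $\omega^i=\psi^i\,ds/y$. If $\tz$ lies over $U$ and has complement $\{\xx,\xx'\}$, then $u(\xx)+u(\xx')=-\tu(\tz)$. So \eqref{R}, \eqref{dual} and \eqref{theta} give
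\[
|R_n(\tz)|\,e^{n\tu(\tz)}\asymp\bigl|\psi^1(\xx)\psi^2(\xx')-\psi^2(\xx)\psi^1(\xx')\bigr|.
\]
On $\TRS_\alpha$ the points $\xx$ and $\xx'$ have the same coordinate $s$, and the right-hand side is $O(e^{-\gamma n})$ by \eqref{near}. On $\TRS_\beta$ it tends to $|\Theta|>0$. By Lemma~\ref{l2}, $\lambda_{n,\alpha}\le-\gamma n+O(1)$ and $\lambda_{n,\beta}=O(1)$. Thus
\[
c_\alpha\le-\gamma,\qquad c_\beta=0.
\]

By \eqref{sign} and continuity, the open set $\{0<v_\alpha-v_\beta<\gamma\}$ is non-empty. Choose a closed disc $K$ in it that misses $F$. This disc does not depend on the solutions or on the subsequence. Over $K$ the principal point $\{\zz^{(0)},\zz^{(1)}\}$ lies on $\TRS_\alpha$. So the maximum $v_\beta$ is attained at $\{\zz^{(0)},\zz^{(2)}\}$ and nowhere else. Since $c_\alpha+v_\alpha<v_\beta$ on $K$, we have $K\cap F(c)=\varnothing$ and $\tz_c=\{\zz^{(0)},\zz^{(2)}\}$ over $K$.

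Take $w=f$, so that $M_{0,1}\equiv1$ and $M_{0,2}(\tz_c)=f(\zz^{(0)})+f(\zz^{(2)})$. Theorem~\ref{t2} gives the stated limit of $P_{n;0,2}/P_{n;0,1}$ along our subsequence. Since the infinite subset of $\Lambda$ was arbitrary, this limit holds along the whole of $\Lambda$. It differs from $f(\zz^{(0)})+f(\zz^{(1)})$, because the discriminant of $f$ is not identically zero. Finally, $V_c-V_0=u_1-u_2$ is not constant on $K$ by Lemma~\ref{l1}. The last assertion of the theorem now follows from Theorem~\ref{t1}. \qed

\end{document}
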